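\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\sequence}[2]{\left\langle #1\,\middle|\,#2\right\rangle}
\newcommand{\set}[2]{\left\{ #1\,\middle|\,#2\right\}}

\begin{document}

\title{A short proof that NTP$_{2}$-smooth measures exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kaplan and Simon that in an
NTP$_{2}$ theory every Keisler measure has an NTP$_{2}$-smooth extension.
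The proof uses types with values in a measure algebra, and needs neither
indiscernible sequences nor estimates on averages of measures. In the last
section we show that the existence of such extensions characterizes
NTP$_{2}$.
\end{abstract}

\maketitle

\section{Introduction}

Smooth measures play for Keisler measures the role that realized types play
for types. Keisler \cite{Keisler} showed that under NIP every measure has a
smooth extension, see also \cite[Proposition 7.9]{Guide}. The wider class of
NTP$_{2}$ theories still has a good theory of forking \cite{CK,Chernikov},
and Kaplan and Simon \cite{KS} found the matching notion of smoothness: a
measure over $N$ is \emph{NTP$_{2}$-smooth} if none of its extensions gives
positive measure to a formula dividing over $N$. Their main result on this
notion, \cite[Theorem 3.9]{KS}, says that under NTP$_{2}$ every measure over
a model has an NTP$_{2}$-smooth extension. This is the theorem we reprove.
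(Their results on finite alternation and singular local character are
independent of it and are not discussed here.)

The proof in \cite{KS}, the only one we know of, builds a long chain of
measures. At each step the measure is replaced by a weighted average of its
shifts along a dividing sequence, and estimates are proved comparing the
different places in the sequence. An array indiscernible with respect to the
measure is then extracted in an expanded structure. Finally, two separate
arguments show that a long diagonal of this array has both positive measure
and measure zero.

The idea here is that the averaging, the extraction and the diagonal
arguments all become unnecessary if one assigns to each formula an
\emph{event} in a fixed atomless probability space, and not just a
probability. We use this point of view in two ways.

1) In Section \ref{sec:existence} we prove the theorem. Since the space is
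fixed, we can extend the assignment until every sequence of events that
could still be assigned to a $k$-inconsistent row of formulas has already
been assigned to one. If a dividing formula can still receive a nonzero event
$e$, then \emph{every} countable partition of $e$ is covered, piece by piece,
by a $k$-inconsistent row. Independent partitions then give TP$_{2}$
directly from the definition.

2) In Section \ref{sec:converse}, which is not needed for the proof, we show
that the theorem fails in every theory with TP$_{2}$, and that the extension
can be found over a model of the least possible size.

Apart from \cite{KS}, the closest work is that of Kaplan, Segel and Shelah
\cite{KSS}, who develop types with values in a Boolean algebra and use them
to reprove Keisler's theorem in NIP. From them we take this framework, the use
of Sikorski's theorem, the passage through a measure algebra, and the idea of
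finding a forbidden pattern in the image of a type. As we recall it, their
smooth extensions are also obtained by maximizing images, in the manner of
existentially closed structures. What we add is to maximize the values of
whole inconsistent rows, together with Claim \ref{claim:cover}. The gluing in
that claim is a Boolean counterpart of the averaging of conjugate measures in
\cite{KS}.

\section{Preliminaries}

Throughout, $T$ is a complete theory in a language $L$, and all sets and
models are small inside a monster model $\C$. We fix a tuple of variables $x$
and write $L_{x}(A)$ for the Boolean algebra of formulas in $x$ over $A$, up
to equivalence. A \emph{(Keisler) measure} over $A$ is a finitely additive
probability measure on $L_{x}(A)$.

\begin{defn}
Let $\varphi(x,y)\in L$ and $k<\omega$. A \emph{$(\varphi,k)$-row} is a
sequence $\sequence{c_{j}}{j<\omega}$ such that
$\bigwedge_{j\in J}\varphi(x,c_{j})$ is inconsistent whenever $|J|=k$.
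\begin{enumerate}
\item $\varphi(x,b)$ \emph{divides} over $A$ if for some $k$ there is a
$(\varphi,k)$-row $\sequence{b_{j}}{j<\omega}$ with $b_{j}\equiv_{A}b$ for
all $j$.
\item $\varphi$ has \emph{TP$_{2}$} if for some $k$ there are
$(\varphi,k)$-rows $\sequence{c_{i,j}}{j<\omega}$, $i<\omega$, such that
$\set{\varphi(x,c_{i,\eta(i)})}{i<\omega}$ is consistent for all
$\eta:\omega\to\omega$. The theory is \emph{NTP$_{2}$} when this happens for
no formula, in any variables.
\end{enumerate}
\end{defn}

\begin{defn}
\cite[Definition 3.5]{KS} A measure $\nu$ over $A$ is
\emph{NTP$_{2}$-smooth} if $\nu'(\varphi(x,b))=0$ whenever $\varphi(x,b)$
divides over $A$ and $\nu'$ extends $\nu$ to a model containing $Ab$.
\end{defn}

\section{\label{sec:existence}On Boolean types and NTP$_{2}$-smooth measures}

\subsection{Boolean types}

\begin{defn}
\cite{KSS} Let $\Bb$ be a Boolean algebra. A \emph{$\Bb$-type} over $A$ is a
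homomorphism of Boolean algebras $p:L_{x}(A)\to\Bb$.
\end{defn}

Note that a formula with nonzero value is consistent, and that the union of a
chain of $\Bb$-types is a $\Bb$-type. We need two classical facts, neither of
which involves any assumption on $T$. Their proofs are short, so we recall
them.

\begin{fact}
\label{fact:Sikorski}(Sikorski, see \cite[5.8 and 5.9]{Koppelberg}) Let
$\Aa\subseteq\Aa'$ be Boolean algebras, $d\in\Aa'$, and $h$ a homomorphism
from $\Aa$ to a complete Boolean algebra $\Bb$. Then $h$ extends to a
homomorphism $\Aa'\to\Bb$ sending $d$ to
$e=\bigwedge\set{h(a)}{a\in\Aa,\ d\leq a}$.
\end{fact}

\begin{proof}
For $a,a'\in\Aa$, send $(a\wedge d)\vee(a'\wedge\neg d)$ to
$(h(a)\wedge e)\vee(h(a')\wedge\neg e)$. This is well defined, because
$a\wedge d=0$ implies $h(a)\wedge e=0$ and $a\wedge\neg d=0$ implies
$h(a)\wedge\neg e=0$ (apply this to symmetric differences). It is a
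homomorphism extending $h$ to the algebra generated by $\Aa$ and $d$. Adjoin
the remaining elements of $\Aa'$ one by one in the same way, taking unions at
limit stages.
\end{proof}

\begin{fact}
\label{fact:algebra}Let $\mu$ be a measure over $M$. There are a complete
atomless Boolean algebra $\Bb$, a probability measure $m$ on $\Bb$ and a
$\Bb$-type $p_{0}$ over $M$ such that $\mu=m\circ p_{0}$, and
$m(\bigwedge D)=\inf_{d\in D}m(d)$ for every nonempty $D\subseteq\Bb$ closed
under finite meets.
\end{fact}

\begin{proof}
By compactness and Carath\'eodory's theorem, $\mu$ extends to a
$\sigma$-additive measure on the $\sigma$-algebra generated by the clopen
subsets of the type space $S_{x}(M)$. Take its product with Lebesgue measure
on $[0,1]$, let $(\Bb,m)$ be the algebra of measurable sets modulo null sets,
and let $p_{0}(\theta)$ be the class of $[\theta]\times[0,1]$. There are no
atoms, since the second coordinate cuts the space into finitely many pieces
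of arbitrarily small measure.

Given $D$, choose a decreasing sequence of elements $d_{n}\in D$ whose
measures tend to $r=\inf_{d\in D}m(d)$, and let $e=\bigwedge_{n}d_{n}$. Then
$m(e)=r$. For $d\in D$ we have $m(e\wedge d)=\lim_{n}m(d_{n}\wedge d)\geq r$,
so $e\leq d$. Hence $e=\bigwedge D$. As any set can be closed under finite
meets, this also shows that $\Bb$ is complete.
\end{proof}

\subsection{The existence theorem}

\begin{thm}
\label{thm:main}\cite[Theorem 3.9]{KS} Let $T$ be NTP$_{2}$ and let $\mu$ be
a measure over $M\models T$. Then there are $N\succ M$ and an
NTP$_{2}$-smooth measure over $N$ extending $\mu$.
\end{thm}

\begin{proof}
Fix $\Bb$, $m$ and $p_{0}$ as in Fact \ref{fact:algebra}. For a $\Bb$-type
$p$ over a model $N$, record the values it gives to rows:
\[
R(p)=\set{\bigl(\varphi,k,\sequence{p(\varphi(x,c_{j}))}{j<\omega}\bigr)}
{\sequence{c_{j}}{j<\omega}\text{ is a }(\varphi,k)\text{-row in }N}.
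\]
This is a subset of the fixed set $W=L\times\omega\times\Bb^{\omega}$, and it
can only grow when $p$ is extended. So $p_{0}$ has an extension $p$, over some
$N\succ M$, such that
\begin{itemize}
\item[$(\star)$] $R(q)=R(p)$ for every $\Bb$-type $q\supseteq p$ over a model
$N'\succ N$.
\end{itemize}
(Otherwise, extending repeatedly and taking unions at limit stages, we get a
strictly increasing chain of subsets of $W$ of length $|W|^{+}$.) The measure
$\nu=m\circ p$ extends $\mu$, and we show that it is NTP$_{2}$-smooth.

Suppose that $\varphi(x,b)$ divides over $N$, as witnessed by a
$(\varphi,k)$-row $\sequence{b_{j}}{j<\omega}$. Let
\[
\Sigma=\set{\theta\in L_{x}(N)}{\varphi(x,b)\vdash\theta},\qquad
e=\bigwedge_{\theta\in\Sigma}p(\theta).
\]
Any extension of $\nu$ gives $\varphi(x,b)$ measure at most
$\inf_{\theta\in\Sigma}\nu(\theta)$, which equals $m(e)$ by Fact
\ref{fact:algebra}. So it is enough to show that $e=0$.

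\begin{claim}
\label{claim:cover}If $e_{j}\leq e$, $j<\omega$, are pairwise disjoint, then
there is a $(\varphi,k)$-row $\sequence{c_{j}}{j<\omega}$ in $N$ with
$p(\varphi(x,c_{j}))\geq e_{j}$ for all $j$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $N'\succ N$ contain all the $b_{j}$. As $b_{j}\equiv_{N}b$, the set of
formulas over $N$ implied by $\varphi(x,b_{j})$ is $\Sigma$. So Fact
\ref{fact:Sikorski} gives, for each $j$, a $\Bb$-type $q_{j}\supseteq p$ over
$N'$ with $q_{j}(\varphi(x,b_{j}))=e$. By enlarging $e_{0}$, choose pairwise
disjoint $u_{j}\geq e_{j}$ with $\bigvee_{j}u_{j}=1$, and glue:
\[
q(\psi)=\bigvee_{j<\omega}\bigl(u_{j}\wedge q_{j}(\psi)\bigr)
\qquad\text{for }\psi\in L_{x}(N').
\]
Being complete, $\Bb$ is the product of the algebras
$\set{u\in\Bb}{u\leq u_{j}}$, and in the $j$'th factor $q$ agrees with
$q_{j}$. Hence $q$ is a $\Bb$-type extending $p$, and
$q(\varphi(x,b_{j}))\geq u_{j}\wedge e\geq e_{j}$. By $(\star)$, there is a
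$(\varphi,k)$-row $\sequence{c_{j}}{j<\omega}$ in $N$ with
$p(\varphi(x,c_{j}))=q(\varphi(x,b_{j}))$ for all $j$.
\end{proof}

Assume that $e\neq0$. In an atomless algebra every nonzero element has
infinitely many pairwise disjoint nonzero elements below it. So there is a
tree $\sequence{t_{s}}{s\in\omega^{<\omega}}$ of nonzero elements of $\Bb$ in
which $t_{\emptyset}=e$ and, for each $s$, the elements $t_{s^{\frown}j}$,
$j<\omega$, are pairwise disjoint and below $t_{s}$. Let
$e_{i,j}=\bigvee_{s\in\omega^{i}}t_{s^{\frown}j}$. For each $i$, the elements
$e_{i,j}$, $j<\omega$, are pairwise disjoint and below $e$, so the claim gives
a $(\varphi,k)$-row $\sequence{c_{i,j}}{j<\omega}$ in $N$ with
$p(\varphi(x,c_{i,j}))\geq e_{i,j}$. For every $\eta:\omega\to\omega$ and
$n<\omega$,
\[
p\Bigl(\bigwedge_{i<n}\varphi(x,c_{i,\eta(i)})\Bigr)\geq
\bigwedge_{i<n}e_{i,\eta(i)}\geq t_{\eta\restriction n}\neq0.
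\]
Thus $\set{\varphi(x,c_{i,\eta(i)})}{i<\omega}$ is consistent for every
$\eta$, so $\varphi$ has TP$_{2}$, a contradiction.
\end{proof}

\begin{rem}
The choice of $N$ and $\nu$ used no assumption on $T$, and NTP$_{2}$ was
applied only in the last line, to $\varphi$ itself. So in any theory, if
$\varphi(x,b)$ divides over $N$ and has positive measure in some extension of
$\nu$, then $\varphi$ has TP$_{2}$.
\end{rem}

\section{\label{sec:converse}On the converse and the size of the model}

For a measure $\nu$ over $N$, define the outer measure of a formula by
\[
\nu^{*}(\varphi(x,b))=
\inf\set{\nu(\theta)}{\theta\in L_{x}(N),\ \varphi(x,b)\vdash\theta}.
\]

\begin{rem}
\label{rem:outer}It is well known (see \cite[Lemma 7.4]{Guide}) that some
extension of $\nu$ gives $\varphi(x,b)$ exactly this value: write
$\nu=m\circ p$ by Fact \ref{fact:algebra} and extend $p$ by Fact
\ref{fact:Sikorski}. No extension gives it more. Hence $\nu$ is
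NTP$_{2}$-smooth iff $\nu^{*}$ vanishes on all formulas dividing over $N$.
\end{rem}

\begin{prop}
\label{prop:converse}If $\varphi(x,y)$ has TP$_{2}$, then some measure over a
model $M$ has no NTP$_{2}$-smooth extension to any $N\succ M$.
\end{prop}

\begin{proof}
Let $M$ contain $(\varphi,k)$-rows $\sequence{a_{i,j}}{j<\omega}$,
$i<\omega$, witnessing TP$_{2}$. For $\eta\in\omega^{\omega}$, let $d_{\eta}$
realize $\set{\varphi(x,a_{i,\eta(i)})}{i<\omega}$. Let $\lambda$ be the
product measure on $\omega^{\omega}$ in which each coordinate equals $j$ with
probability $2^{-j-1}$. Extend it to a finitely additive measure on all
subsets (apply Fact \ref{fact:Sikorski} to the quotient map onto its measure
algebra). For $\theta\in L_{x}(M)$, put
$\mu(\theta)=\lambda\set{\eta}{\C\models\theta(d_{\eta})}$.

Let $\nu$ extend $\mu$ to $N\succ M$. Let $\sequence{c_{j}}{j<\omega}$ realize
the limit of the types of the rows over $N$ along a nonprincipal ultrafilter
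on $\omega$. It is again a $(\varphi,k)$-row. Suppose that
$\varphi(x,c_{j})\vdash\theta$, where $\theta\in L_{x}(N)$. Then
$\varphi(x,a_{i,j})\vdash\theta$ for infinitely many $i$, and for any finite
set $F$ of such indices,
\[
\nu(\theta)\geq\mu\Bigl(\bigvee_{i\in F}\varphi(x,a_{i,j})\Bigr)\geq
1-\left(1-2^{-j-1}\right)^{|F|}.
\]
So $\nu(\theta)=1$. In other words, whenever $\nu(\theta)<1$, every $c_{j}$
satisfies $\exists x\,(\varphi(x,y)\wedge\neg\theta(x))$. By Ramsey's theorem
and compactness there is an $N$-indiscernible $(\varphi,k)$-row
$\sequence{b_{j}}{j<\omega}$ with the same property. Then $\varphi(x,b_{0})$
divides over $N$ and has outer measure $1$, so $\nu$ is not NTP$_{2}$-smooth
by Remark \ref{rem:outer}.
\end{proof}

\begin{prop}
\label{prop:size}Let $\nu$ be an NTP$_{2}$-smooth measure over $N$. There is
$A_{0}\subseteq N$ of size at most $|T|+|x|$ such that $\nu|_{A}$ is
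NTP$_{2}$-smooth whenever $A_{0}\subseteq A\subseteq N$.
\end{prop}

\begin{proof}
Fix $\varphi$, $k$ and $n\geq1$. Consider the set of formulas over $N$ saying
that $\sequence{y_{j}}{j<\omega}$ is a $(\varphi,k)$-row, that all the $y_{j}$
have the same type over $N$, and that $\varphi(x,y_{0})$ implies no
$\theta\in L_{x}(N)$ with $\nu(\theta)<1/n$. By Remark \ref{rem:outer} this
set is inconsistent, so it has a finite inconsistent subset. Let $A_{0}$
collect the parameters of these finite subsets as $\varphi$, $k$ and $n$ vary.

Suppose that $A_{0}\subseteq A\subseteq N$ and that $\varphi(x,b)$ divides
over $A$. A row witnessing this satisfies all formulas of the first two kinds
with parameters in $A_{0}$, so for each $n$ it fails one of the third kind
with parameters in $A_{0}$. Hence $\varphi(x,b)$ implies formulas over $A_{0}$
of arbitrarily small measure.
\end{proof}

Together with Theorem \ref{thm:main} and L\"owenheim--Skolem, the two
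propositions give the following.

\begin{cor}
A theory $T$ is NTP$_{2}$ iff every measure over a model $M$, in any variables
$x$, has an NTP$_{2}$-smooth extension to some $N\succ M$. In that case $N$
can be chosen of size at most $|M|+|T|+|x|$.
\end{cor}

\end{document}
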